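\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conventions}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\age}{age}

\title[Birational classification of BHK mirrors]{Birational Classification of Berglund--H\"ubsch--Krawitz Mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shoemaker proved that Calabi--Yau hypersurfaces in the same quotient of weighted projective space have birational Berglund--H\"ubsch--Krawitz mirrors. In dimension at least three we replace this by a necessary and sufficient condition, valid whenever one of the two hypersurfaces is favorable. In particular the converse of Shoemaker's theorem holds for hypersurfaces which are nonsingular in codimension two. Examples in every such dimension show that the favorability hypothesis cannot be removed.
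\end{abstract}

\maketitle

\small
\tableofcontents
\normalsize

\setcounter{section}{-1}

\section{Introduction}

A Calabi--Yau variety can have several mirrors, and different Calabi--Yau varieties can share one. Berglund--H\"ubsch--Krawitz (BHK) mirror symmetry \cite{BH, Kr} is explicit enough that one may ask exactly when this happens. Its input is an invertible polynomial $W(X_0,\ldots,X_n)$ of degree $d$, whose fractional weights $q_j=c_j/d$ sum to $1$, and a group $G$ of diagonal symmetries with $\langle j_W\rangle\leq G\leq SL_{n+1}(\CC)$. We call $(W,G)$ a \emph{pair}. It defines a Calabi--Yau orbifold $[Z_W]$ of dimension $n-1$ in the quotient of $[\PP(c_0,\ldots,c_n)]$ by $G/\langle j_W\rangle$. The transposed pair $(W^T,G^T)$ defines the mirror $[Z_{W^T}]$; see \cite{CR}.

Answering a question of Iritani, Shoemaker \cite{Sh} showed that two pairs with the same weights and the same group have birational mirrors. Other proofs and extensions are due to Borisov \cite{Bo}, Kelly \cite{Ke} and Clarke \cite{Cl}. Favero--Kelly \cite{FK} and Doran--Favero--Kelly \cite{DFK} proved derived analogues. For BHK mirrors these results give a sufficient condition, that the group is the same. They do not say what happens when the group changes, which is the question studied here.

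Write $G$ additively, as a subgroup of $(\QQ/\ZZ)^{n+1}$, so that $j_W$ becomes $q=(q_0,\ldots,q_n)$. The group determines the weights (Lemma~\ref{l:field}). Put $\epsilon_\ell=(1/\ell,-1/\ell,0,\ldots,0)$ and consider three \emph{moves}.
\begin{enumerate}
\item[(M$_2$)] If $q_0=1/2$ and $\epsilon_2\in G$, replace $G$ by
\[\{(g_0-g_1,\,2g_1,\,g_2,\ldots,g_n) : g\in G\}.\]
\item[(M$_\ell$)] For $\ell=3,4$: if $q_0=q_1=1/\ell$ and $\epsilon_\ell\in G$, replace $G$ by
\[\{(h_0,h_1,g_2,\ldots,g_n) : g\in G,\ h_0+h_1=(2-\ell)h_0=g_0+g_1\}.\]
\end{enumerate}
Moves and permutations of the coordinates generate an equivalence relation $G\sim G'$ on the groups of pairs.

Let $\ell_{ab}$ be the order of the cyclic group of elements of $G$ which vanish outside the coordinates $a\neq b$. Call $\{a,b\}$ \emph{bad} if $\ell_{ab}>1$ and some $G$-invariant monomial of degree $d$ involves precisely the variables other than $X_a$ and $X_b$. We say that $(W,G)$ is \emph{favorable} if no $\{a,b\}$ is bad. The word is borrowed from the toric literature: bad sets correspond to those strata of codimension two which give non-polynomial deformations of $[Z_W]$. If $Z_W$ is nonsingular in codimension two then every $\ell_{ab}$ is $1$, so $(W,G)$ is favorable.

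\begin{theorem}[$=$ Theorem~\ref{t:main}]
Let $(W,G)$ and $(W',G')$ be pairs with $n\geq 4$. If $G\sim G'$, then $[Z_{W^T}]$ and $[Z_{{W'}^T}]$ are birational. If at least one of the two pairs is favorable, the converse holds.
\end{theorem}

\begin{corollary}[$=$ Corollary~\ref{c:converse}]
Let $n\geq4$, and assume one of the following.
\begin{enumerate}
\item[(a)] $Z_W$ and $Z_{W'}$ are nonsingular in codimension two.
\item[(b)] $(W,G)$ is favorable, no $q_a$ equals $1/2$, and no $a\neq b$ satisfy $2q_a+q_b=1$ or $q_a=q_b=1/4$. The pair $(W',G')$ is arbitrary.
\end{enumerate}
Then the mirrors are birational if and only if, after a permutation of the variables, the two pairs have the same weights and the same group.
\end{corollary}

Case (b) includes all favorable hypersurfaces in quotients of $\PP^n$.

\begin{example}
Let $W=X_0^2+X_1^{14}+X_2^7+X_3^7+X_4^7$ and $W'=X_0^2X_1+X_1^7+\cdots+X_4^7$, with $G=\langle j_W\rangle$ and $G'=\langle j_{W'}\rangle$. The threefolds lie in $\PP(7,1,2,2,2)$ and $\PP(3,1,1,1,1)$. Their mirrors are birational, because (M$_2$) takes $G$ to $G'$. Here $Z_{W'}$ has a single singular point, so the hypothesis in (a) is needed on both sides.
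\end{example}

\begin{example}
Let $W_0=\sum_{k=2}^nX_k^{2n-2}$, and take $W=X_0^4+X_1^4+W_0$ and $W'=X_0^3X_1+X_0X_1^3+W_0$. Give each its full group of diagonal symmetries of determinant one. The weights agree and $|G|=2|G'|$. The groups differ by (M$_4$), and the mirrors are isomorphic.
\end{example}

\begin{example}
Let $W$ be the Fermat octic in $\PP(1,1,2,2,2)$, with
\[G=\langle q,(\tfrac14,-\tfrac14,0,0,0)\rangle,\qquad G'=\langle q,(\tfrac12,0,\tfrac12,0,0)\rangle.\]
Neither pair is favorable. The mirrors are birational although $G\not\sim G'$. Proposition~\ref{p:exotic} proves this and extends it to all $n\geq4$.
\end{example}

The last example shows that the hypothesis of the theorem cannot be dropped. We do not classify the birational equivalences between mirrors of two unfavorable pairs, and we do not treat curves or surfaces.

A Calabi--Yau variety may have infinitely many birational automorphisms, so a birational map between mirrors need not respect any toric structure. We work instead with the finite group dual to $G$, which acts on the mirror. In the favorable case it acts trivially on divisor classes, and is therefore regular on every other mirror with the same function field. We locate it in the automorphism group of that mirror and recover $G$ by counting valuations. The link between ages and valuations that we use comes from Ito and Reid \cite{IR}.

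\subsection{Organization of the paper}
Section~\ref{s:background} fixes notation and realizes the moves by isomorphisms. Section~\ref{s:valuations} describes the birational invariants we need. Section~\ref{s:aut} studies the automorphisms of a mirror. The classification is proved in section~\ref{s:main}.

\section{Berglund--H\"ubsch--Krawitz mirror symmetry}\label{s:background}

\begin{conventions}
The ground field is $\CC$ and $n\geq4$. Our orbifolds have trivial generic stabilizers, so we work with their coarse spaces. We write $P=W^T$ and $Z=Z_{W^T}$. Automorphisms act on functions. Primed symbols refer to $(W',G')$.
\end{conventions}

Let $E=(e_{ij})$ be the exponent matrix of $W$. By the Kreuzer--Skarke classification \cite{KS}, $W$ and $P$ are sums of Fermat, chain and loop polynomials in separate variables. Thus we may write
\[P=\sum_{j=0}^n u_j,\qquad u_j=\prod_iY_i^{e_{ij}}=Y_j^{a_j}Y_{\sigma(j)},\qquad a_j\geq2.\]
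Here $\sigma$ is a partially defined injective map without fixed points, and the last factor is omitted where $\sigma$ is undefined. The fractional weights $r_i$ of $P$ and $q_j$ of $W$ satisfy
\begin{equation}\label{e:weights}
\sum_je_{ij}q_j=1,\qquad \sum_ie_{ij}r_i=1,\qquad \sum_j q_j=\sum_i r_i=1.
\end{equation}
All weights are at most $1/2$, and $q_j=1/2$ only if $X_j^2$ occurs in $W$. We will often use that any four of the $q_j$, or of the $r_i$, have sum less than $1$. A \emph{summand} of $P$ is a sum of some of the $u_j$ which shares no variable with the others.

Let $D$ be the group of diagonal symmetries of $P$. If $g\in\QQ^{n+1}$ represents a symmetry of $W$, then $u^g:=Y^{Eg}$ is a Laurent monomial. By definition $G^T$ is the subgroup of $D$ fixing $u^g$ for all $g\in G$. Hence
\[A:=D/G^T=\operatorname{Hom}(G,\CC^*)\]
acts on $Z$. It is generated by the elements $\chi_j\colon u^g\mapsto e^{2\pi i g_j}u^g$, whose product is $1$. The group $A$ with its generators $\chi_j$ determines $G$. Let $\PP^{n-1}$ denote the hyperplane $\{\sum u_j=0\}\subset\PP^n$, and let $H_j=\{u_j=0\}\subset\PP^{n-1}$.

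The second assertion of the next lemma is Shoemaker's theorem; compare \cite{Ke, Cl}.

\begin{lemma}\label{l:field}
The group $G$ determines the weights $q$ and the function field of $Z$.
\end{lemma}

\begin{proof}
If $g\in(0,1)^{n+1}$ represents an element of $G$, then $Eg$ has positive integer entries. So $\sum g_j=\sum r_i(Eg)_i\geq1$, with equality only for $g=q$.

The part $Z^\circ$ of $Z$ in the torus is an \'etale $A$-cover of $\PP^{n-1}\setminus\bigcup H_j$. Its function field is obtained by adjoining the radicals $u^g=\prod u_j^{g_j}$, where $g$ runs over representatives of $G$ with $\sum g_j=0$.
\end{proof}

\begin{lemma}\label{l:moves}
Let $(W,G)$ be a pair and suppose that a move takes $G$ to $G'$. Then $G'$ belongs to a pair with $Z'\cong Z$. The isomorphism is a change of variables which alters $u_0+u_1$ as follows, where $\delta\in\{0,1\}$ and $a\geq2$:
\[
\begin{array}{lrcl}
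(\mathrm M_2) & Y_0^2Y_1^\delta+Y_1^{2a-\delta}&\rightsquigarrow& Y_0^2Y_1^\delta+Y_0Y_1^a,\\[2pt]
(\mathrm M_3),\,(\mathrm M_4) & Y_0^\ell+Y_1^\ell&\rightsquigarrow& Y_0^{\ell-1}Y_1+Y_0Y_1^{\ell-1}.
\end{array}
\]
For $\ell=2,3$ the group $A'$ is the kernel of $\epsilon_\ell$ in $A$. Conversely, a pair for which $P'$ contains a right-hand side arises in this way, provided in the second line that ${G'}^T$ acts on $(Y_0,Y_1)$ by scalars.
\end{lemma}

\begin{proof}
For (M$_2$), the monomial $X_0^2$ occurs in $W$. Invariance under $\epsilon_2$ shows that no monomial $X_c^kX_1$ with $c\ne1$ occurs, and that $X_c^kX_0$ with $c\neq0$ can occur only for $c=1$ and $k$ odd. So $u_0+u_1$ has the stated form and $Y_0$ appears nowhere else. The substitution $Y_0\mapsto Y_0+\sqrt{-1}\,Y_1^{a-\delta}$ commutes with $G^T$, because $Y_0/Y_1^{a-\delta}=u^{\epsilon_2}$. After rescaling it gives the right-hand side. As characters, $u_0'=u_0$ and $u_1'=(u_0u_1)^{1/2}$. This gives the formula for $G'$.

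For $\ell=3,4$, invariance under $\epsilon_\ell$ forces $X_0^\ell+X_1^\ell$ to split off from $W$. Since $Y_0/Y_1=u^{\epsilon_\ell}$, the group $G^T$ is scalar on $(Y_0,Y_1)$. The two binary forms are linearly equivalent. The $G^T$-character of $Y_0^iY_1^j$ depends only on $i+j$. The old exponents of this monomial are $(i/\ell,j/\ell)$, and the new ones solve $(\ell-1)h_0+h_1=i$ and $h_0+(\ell-1)h_1=j$. This gives $G'$.

For $\ell=2,3$ the new diagonal symmetries are the old ones which fix $u^{\epsilon_\ell}$. All the substitutions can be reversed.
\end{proof}

Let $C=\{P=0\}\setminus\{0\}\subset\CC^{n+1}$ and $L=G^T\cdot\CC^*$, so that $Z=C/L$. Let $N$ be the normalizer of $G^T$ in the group of graded automorphisms of $\CC[Y]$ fixing $P$.

\begin{lemma}\label{l:cox}
The variety $Z$ has Gorenstein quotient singularities and a nowhere vanishing top form $\Omega$. Its class group has rank one, and $\Aut(Z)=N/G^T$.
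\end{lemma}

\begin{proof}
An element of $L$ multiplies $P$ by its determinant. If a nontrivial element fixed a divisor of $C$, then $P$ would lie in an ideal $(Y_i,Y_k)$. This is impossible, since each variable occurs in at most two monomials. So $L$ acts freely in codimension one, and the residue form of $P$ descends to $\Omega$.

The ring $\CC[Y]/(P)$ is factorial by \cite[XI, 3.14]{Gr}. It is therefore the Cox ring of $Z$, graded by the characters of $L$. Automorphisms of $Z$ lift to automorphisms of the Cox ring normalizing $L$ \cite[\S4.2.4]{ADHL}. These preserve degrees, and extend to $\CC[Y]$ because $\deg Y_i<\deg P$.
\end{proof}

By \eqref{e:weights} we have $Y_0\cdots Y_n=u^q$. So $\Omega$ is a constant multiple of $\prod u_j^{q_j-1}$ times the standard form on $\PP^{n-1}$, and $\chi_j\Omega=e^{2\pi iq_j}\Omega$.

\section{Rephrasing BHK mirrors in terms of valuations}\label{s:valuations}

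Fix a field $\KK$. A \emph{model} is a pair together with an isomorphism $\CC(Z)\cong\KK$; it gives a subgroup $A\subset\Aut(\KK/\CC)$. Two models are \emph{related} if they are connected by renumberings, automorphisms of $Z$, and the isomorphisms of Lemma~\ref{l:moves}. Related models have the same variety $Z$ and equivalent groups. Up to a scalar, $\Omega$ depends only on $\KK$.

\subsection{Places and ages}
A \emph{place} is a divisorial valuation $v$ of $\KK$ with value group $\ZZ$. Put $a(v)=1+\operatorname{ord}_v\Omega\geq1$, and call $v$ \emph{crepant} if $a(v)=1$.

A \emph{twisted place} $(v,\gamma)$ consists of a place and an element $\gamma\neq1$ of finite order in its inertia group. If $\gamma$ acts on the cotangent line of $v$ by $e^{2\pi i\theta}$ with $0<\theta<1$, the \emph{age} of $(v,\gamma)$ is $\theta\,a(v)$. Let $\age(\gamma)$ be the least age of a twisted place $(v,\gamma)$, or $\infty$ if there is none. Call $\gamma$ \emph{small} if $\age(\gamma)<1/2$. None of these notions depends on a model.

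Now fix a model. For a nonzero $\mu\in\ZZ_{\geq0}^{n+1}$ with at least two zero entries, let $w_\mu$ be the monomial valuation on $\PP^{n-1}$ with value $\mu_j$ on $H_j$. Places lying above some $w_\mu$ are called \emph{toric}. Write $\chi^\mu=\prod\chi_j^{\mu_j}$ and $t_{ab}=(u_a/u_b)^{1/\ell_{ab}}\in\KK$.

\begin{lemma}\label{l:toric}
\begin{enumerate}
\item[(a)] The twisted places $(v,\gamma)$ with $\gamma\in A$ and age less than $1$ are the $(v,\chi^\mu)$ with $v$ above $w_\mu$ and $q\cdot\mu<1$. The age is $q\cdot\mu$.
\item[(b)] If $\mu$ has at least three zero entries, there is one place above $w_\mu$. If its zero entries are exactly $a,b$, there are $\ell_{ab}$ places. They are distinguished by the residue of $t_{ab}$, an $\ell_{ab}$-th root of $-1$, and their stabilizer in $A$ is $\langle\chi_k:k\neq a,b\rangle$.
\item[(c)] The crepant toric places are those above the $w_\mu$ for which $X^\mu$ is $G$-invariant of degree $d$. Every crepant place exceptional over $Z$ is toric.
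\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ lie above a place $w$ of $\PP^{n-1}$ with ramification index $r$, and put $\mu_j=w(H_j)$. By Kummer theory the inertia group of $v$ in $A$ is generated by $\chi^\mu$, which acts on the cotangent line by $e^{2\pi i/r}$. The formula for $\Omega$ gives
\[a(v)=r\,(a_0(w)+q\cdot\mu),\]
where $a_0(w)$ is the log discrepancy of $w$ for $(\PP^{n-1},\sum H_j)$. This is a nonnegative integer, and it vanishes exactly when $w=w_\mu$. This proves (a) and the first part of (c). A crepant exceptional place has its center outside the smooth open set $Z^\circ$. So $\mu\neq0$, and then $a_0(w)=0$.

The stabilizer of a place above $w_\mu$ is the image of the local fundamental group along the stratum $\bigcap_{\mu_j>0}H_j$. It is generated by the $\chi_j$ for which $H_j$ meets this stratum. All $H_j$ do so unless the stratum is a point, and at that point $u_a/u_b=-1$. This proves (b).
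\end{proof}

In particular $\age(\chi_j)\leq q_j$. So all but at most one of the $\chi_j$ are small, and those generate $A$. Also, a pair is favorable if and only if $A$ fixes every crepant toric place.

\subsection{Regular actions}
Let $\Cl(\KK)$ be the $\QQ$-vector space spanned by all crepant places, modulo the span of the divisors of elements of $\KK^*$.

\begin{proposition}\label{p:regular}
An element of $A$ which fixes every crepant toric place acts trivially on $\Cl(\KK)$. An automorphism of $\KK$ which acts trivially on $\Cl(\KK)$ is regular on the variety $Z$ of every model, and fixes every crepant place exceptional over $Z$.
\end{proposition}

\begin{proof}
Let $H$ be an ample Cartier divisor on $Z$, and put $\tilde H=\sum v(H)\,v$, the sum being over crepant places. By Lemma~\ref{l:cox}, $\Cl(\KK)$ is spanned by $\tilde H$ and the exceptional crepant places, and $\Aut(Z)$ fixes the class of $\tilde H$. The first claim follows from Lemma~\ref{l:toric}(c).

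The functions $f$ with $\operatorname{div}f+k\tilde H\geq0$ are the sections of $kH$. An automorphism fixing the class of $\tilde H$ therefore acts on a Veronese subring of $\bigoplus_kH^0(Z,kH)$, and hence on $Z$. It then permutes the exceptional crepant places. Their classes are linearly independent, since $Z$ has no nonconstant units, so each of them is fixed.
\end{proof}

\begin{proposition}\label{p:rigid}
Suppose that the group $A'$ of a second model acts regularly on $Z$, and let $B\subset N$ be its preimage. Then every $B$-invariant polynomial of the same degree as $P$ lies in the Jacobian ideal of $P$.
\end{proposition}

\begin{proof}
By Yasuda's theorem \cite{Ya}, $K$-equivalent complete varieties with Gorenstein quotient singularities have the same orbifold Hodge numbers. Let a subgroup $K\subset A'$ act faithfully by translations on an abelian variety $S$. Applying the theorem to $(Z\times S)/K$ and $(Z'\times S)/K$ gives $\dim H^*_{CR}([Z])^K=\dim H^*_{CR}([Z'])^K$. Such dimensions determine a rational representation. So the two Chen--Ruan cohomologies are isomorphic representations of $A'$.

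Let $\omega$ be the character of $A'$ on $\Omega$. We claim that it occurs once in $H^*_{CR}([Z'])$. Consider the intersection of $Z'$ with a torus orbit on which some $u_j'$ vanishes. It is preserved by the one-parameter group which scales $u'_j$ and fixes the other monomials. This group contains $\chi_j'$, which therefore acts trivially on the compactly supported cohomology of the stratum. Since $\omega(\chi_j')\neq1$, neither these strata nor the twisted sectors contribute.

The open stratum contributes the cohomology of a rank one local system on $\PP^{n-1}\setminus\bigcup H'_j$ with nontrivial monodromy around each $H'_j$. This is concentrated in the middle degree and has Euler characteristic $\pm1$. The claim follows.

Thus $\Omega$ spans the $\omega$-eigenspace of $H^{n-1}(Z)$. By the residue description of $H^{n-2,1}(Z)$ \cite{St}, an invariant polynomial outside the Jacobian ideal would give a second eigenvector.
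\end{proof}

\section{Automorphisms of BHK mirrors}\label{s:aut}

An automorphism is \emph{monomial} in a model if its lifts permute the lines $\CC Y_i$. It then permutes the $H_j$, and conjugation by it permutes the $\chi_j$ in the same way.

\begin{definition}\label{d:normal}
A model is \emph{normal} if $P$ contains neither of the following.
\begin{enumerate}
\item[(i)] A summand $x^2y+y^3$, $x^2y+xy^2$ or $x^3y+xy^3$ on whose variables $G^T$ acts by scalars.
\item[(ii)] Two monomials $Y_i^2Y_h^\delta+Y_iY_h^a$ with $\delta\in\{0,1\}$, other than $x^2y+xy^2$.
\end{enumerate}
\end{definition}

In each case the two weights $r_i$ have sum at least $1/2$, so $P$ contains at most one such block. By Lemma~\ref{l:moves} we reach a related normal model by putting the block in Fermat form in case (i), and by completing the square in case (ii).

Call a summand \emph{polyhedral} if $G^T$ acts on its variables by scalars and it is one of
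\[x^3y+y^4,\qquad x^5y+xy^5,\qquad x^3y+y^3z+z^3x.\]
The zero sets are a tetrahedron, an octahedron and the Klein quartic. Their projective symmetry groups are $\mathfrak A_4$, $\mathfrak S_4$ and $PSL_2(\mathbb F_7)$. The diagonal subgroups are cyclic of orders $3,4,7$, and the monomial subgroups have orders $3,8,21$.

The use of partial derivatives in the next proof is in the spirit of the differential method of Oguiso and Yu \cite{OY}.

\begin{proposition}\label{p:aut}
In a normal model $N$ acts linearly. It permutes the spans of the variables of the polyhedral summands, and is monomial on the remaining variables.
\end{proposition}

\begin{proof}
Let $\tilde N$ be the group of all graded automorphisms fixing $P$. A vector field killing $P$ is a combination of Koszul fields, and these have degrees $1-r_i-r_j>0$. So $\tilde N$ is finite.

We first show that no monomial $M\neq Y_i$ has the same $D\cdot\CC^*$-character as $Y_i$. Otherwise $M/Y_i=u^k$ with $0\neq k\in\ZZ^{n+1}$ and $\sum k_j=0$. If $k_h<0$, then comparing exponents of $Y_h$ shows that $\sigma^{-1}(h)$ exists and
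\[k_{\sigma^{-1}(h)}\geq a_h|k_h|-\delta_{hi}\geq|k_h|.\]
Since $\sum k_j=0$, equality holds throughout. Hence $a_i=2$ and $M/Y_i=u_h/u_i$ with $\sigma(h)=i$. Then $M=Y_h^{a_h}/Y_{\sigma(i)}$, so $\sigma(i)$ is $h$ or is undefined. This contradicts normality.

Let $\mathfrak m=(Y_0,\ldots,Y_n)$. It follows that an $\tilde N\cdot\CC^*$-stable complement of $\mathfrak m^2$ in $\mathfrak m$ is spanned by the variables, and so is each of its irreducible constituents $V$. Each component of $P$ which is multihomogeneous for this decomposition is invariant.

A component involving two constituents has the form $\sum_{i\in I}Y_i^aY_{\sigma(i)}$ with $Y_i\in V$, $Y_{\sigma(i)}\in V'$ and $a\geq2$. Its derivatives in the variables of $V'$ span $\langle Y_i^a:i\in I\rangle$. The only $a$-th powers in this space are the multiples of the $Y_i^a$. So $\tilde N$ permutes the lines $\CC Y_i$, and then also the lines $\CC Y_{\sigma(i)}$. By irreducibility it is monomial on $V$ and $V'$.

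It remains to treat a constituent $V$ of dimension at least two whose variables form a summand $P_V$, homogeneous of degree $e$.

Suppose $e\geq5$. The second derivatives of $P_V$ span the same space as the following: the $Y_i^{e-3}Y_{\sigma(i)}$, where $\sigma(i)$ is defined; the $Y_i^{e-2}$, for $i$ outside the loops of length two; and $Y_i^{e-2}+Y_j^{e-2}$, for each such loop $\{i,j\}$. Suppose this space contains $\lambda^{e-2}$, where $\lambda$ is a linear form involving $Y_i$ and $Y_j$. Then $\{i,j\}$ is a loop, and the $D$-orbit of $\CC\lambda$ has at least three lines, all in one plane. So the coordinate lines outside the loops of length two are exactly those lines $\CC\lambda$ which take part in no linear dependence, and $\tilde N$ permutes them.

By irreducibility, either $\tilde N$ is monomial on $V$ or $P_V$ is a sum of loops $xy(x^{e-2}+y^{e-2})$. The Hessian of such a loop is a multiple of $(e-2)^2(xy)^{e-2}-(x^{e-2}+y^{e-2})^2$. It has at least three distinct linear factors, so $\tilde N$ permutes the planes of the loops. The symmetry group of the $e$ roots of a loop is a finite subgroup of $PGL_2$ containing a dihedral group of order $2(e-2)$. By the classification of such subgroups it is monomial unless $e=6$, which is the octahedron.

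Suppose $e\leq4$. Then $\dim V<e$. A Fermat form has only monomial symmetries, as its Hessian shows. The Hessian of $x^3y+y^4+z^4$ has $z$ as its only repeated factor, and the curve $x^3y+y^3z+z^4=0$ has cyclic automorphism group \cite[Theorem 6.5.2]{Do}. So these two forms do not give irreducible $V$. This leaves $x^2y+y^3$, $x^3y+xy^3$, $x^3y+xy^3+z^4$, the tetrahedron and the Klein quartic.

If $G^T$ is not scalar on a binary summand or a Klein summand, then its eigenlines there are the coordinate lines, and $N$ respects them. Finally,
\[x^3y+xy^3+z^4=\tfrac18(x+y)^4-\tfrac18(x-y)^4+z^4\]
is a Fermat form. By normality $G^T$ exchanges the lines of $x\pm y$. So $N$ preserves $\CC z$ and $\langle x,y\rangle$, and the binary case applies.
\end{proof}

\begin{lemma}\label{l:small}
Let $\gamma\in\Aut(Z)$ be small.
\begin{enumerate}
\item[(a)] In a normal model $\gamma$ preserves each polyhedral summand. Its projective order on a tetrahedral or Klein summand is odd.
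\item[(b)] In any model, suppose that $\gamma$ is monomial and not in $A$. Then it transposes two indices $a,b$ and fixes the others. The sum $u_a+u_b$ is a Fermat or loop summand, homogeneous of degree $1/q_a=1/q_b$. Some lift of $\gamma$ multiplies each other $Y_j$ by $e^{2\pi i\alpha_j}$, where $\alpha_j\geq0$, the numbers $w_k=\sum_je_{jk}\alpha_j$ $(k\neq a,b)$ lie in $\frac12+\ZZ$, and
\[\age(\gamma)\geq\sum_{k\neq a,b}q_kw_k\geq\tfrac12-q_a.\]
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with the usual Reid--Tai estimate. Let $(v,\gamma)$ have least age, and choose $p\in C$ above a general point of the center of $v$. Locally $Z$ is a finite quotient of a smooth slice through $p$. Extend $v$ to a place $\tilde v$ of the slice, with ramification index $r$. Then $a(\tilde v)=ra(v)$, and $\gamma$ has a lift $\tilde\gamma$ which fixes $p$ and acts on the cotangent line of $\tilde v$ by $e^{2\pi i\theta/r}$. A coordinate $z$ of the slice with eigenvalue $e^{2\pi i\alpha}$, $0\leq\alpha<1$, has $\tilde v(z)\theta/r\geq\alpha$. Moreover $a(\tilde v)\geq\sum\tilde v(z)$.

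Let $\alpha_0,\ldots,\alpha_n\in[0,1)$ be the exponents of the eigenvalues of $\tilde\gamma$ on the span of the variables. Write $\tilde\gamma P=e^{2\pi i\beta}P$ with $0\leq\beta<1$. Then $\beta$ is one of the $\alpha_j$, with eigenvector $dP(p)$, and we have shown that
\begin{equation}\label{e:RT}
\sum_j\alpha_j-\beta\leq\age(\gamma)<\tfrac12.
\end{equation}
So at most one exponent is $\geq1/2$, and any such exponent is $\beta$. Suppose also that $\tilde\gamma$ preserves the span $V$ of the variables of a summand, and the span of the others. If one of the others is nonzero at $p$, then $\beta$ occurs outside $V$, so the exponents on $V$ have sum less than $1/2$.

(a) Moving a polyhedral summand would give two exponents $\geq1/2$. An element of even order on a tetrahedral or Klein summand has two eigenvalues with ratio $-1$. So the other variables vanish at $p$, and $p$ gives a fixed point on the zero set of the summand. An involution of the tetrahedron fixes no vertex. On the Klein quartic an element of even order has exponent $1/2$ on the tangent line at a fixed point, since nontrivial stabilizers have order $2$, $3$ or $7$. This contradicts \eqref{e:RT}.

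(b) A cycle of length $k$ gives at least $\lfloor k/2\rfloor$ exponents $\geq1/2$. So the permutation is a single cycle $I$ of length $2$ or $3$. It commutes with the injective map $\sigma$, so $I$ indexes a Fermat or loop summand. This is homogeneous of some degree $e>|I|$, and $q_j=1/e$ for $j\in I$.

The other variables vanish at $p$. Hence the exponents on $I$ are $\{0,\frac12\}$ or $\{0,\frac13,\frac23\}$, and $\beta$ is the largest. For $k\notin I$ we have $w_k\equiv\beta\bmod\ZZ$, and \eqref{e:weights} gives
\[\sum_{j\notin I}\alpha_j=\sum_{k\notin I}q_kw_k\geq\beta\,(1-|I|/e).\]
If $|I|=3$, the left side of \eqref{e:RT} is at least $\frac13+\frac23\cdot\frac14=\frac12$. So $|I|=2$.
\end{proof}

\begin{proposition}\label{p:monomial}
Let the model be normal, and let the group $A'$ of a second model act regularly on $Z$. Let $F\subset\Aut(Z)$ be a group containing $A'$ and the diagonal symmetries of each polyhedral summand. Then some $F$-conjugate of $A'$ is monomial.
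\end{proposition}

\begin{proof}
The group $A'$ is abelian and generated by small elements. So it preserves each polyhedral summand, and we may shrink $F$ so that it does too. The image of $A'$ in $\mathfrak A_4$ or $PSL_2(\mathbb F_7)$ has order $1$, $3$ or $7$. Its image in $\mathfrak S_4$ is a $2$-group or has order $3$.

Suppose that the last case occurs, and take eigencoordinates $x,y$ on the octahedral summand. Then $x^6$, $x^3y^3$ and $y^6$ are invariant under the preimage of $A'$ in $N$. Their span meets the Jacobian ideal only in $\langle x\partial_xP,y\partial_yP\rangle$. This contradicts Proposition~\ref{p:rigid}.

By Sylow's theorem each image is thus conjugate into the monomial subgroup. In each of the three groups, a subgroup containing the diagonal one is either monomial or everything, and the conjugates of the diagonal subgroup generate. So if $F$ is not monomial on a summand, then its elements supported on that summand realize the whole group. We may therefore conjugate on one summand at a time.
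\end{proof}

\section{Multiple mirrors}\label{s:main}

\subsection{Two regular actions}
We first compare two models under the assumption that each group is regular on the other variety.

\begin{definition}
A group $F\supset A$ is \emph{tame} for a model if $A$ is normal in $F$ and each small $\gamma\in F\setminus A$ has the following properties: $\gamma^2\in A$, and there are $a\neq b$ with
\[q_a=q_b,\qquad\gamma\chi_a\gamma^{-1}=\chi_b,\qquad\age(\gamma)\geq\tfrac12-q_a.\]
\end{definition}

Monomial groups containing $A$ are tame, by Lemma~\ref{l:small}(b). Tameness passes to subgroups containing $A$.

\begin{lemma}\label{l:tame}
Suppose that $A'$ acts regularly on $Z$. Then the first model is related to one whose group $A_1$ lies in $\langle A,A'\rangle$ and for which $\langle A_1,A'\rangle$ is tame.
\end{lemma}

\begin{proof}
Let $A^+$ be the group of the normal model described after Definition~\ref{d:normal}. The group $A$ is monomial in that model. By Proposition~\ref{p:monomial}, after transporting the first model and this normal model by an element of $\langle A,A'\rangle$, we may assume that $F=\langle A,A'\rangle$ is monomial in the normal model. If $A^+\subset F$, the normal model will do.

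Otherwise, let $\{0,1\}$ index the altered block. Let $\ell$ be its degree in case (i), and $\ell=2$ in case (ii). The kernel $K_0$ of $\epsilon_\ell$ in $A^+$ is contained in $A$. So $F\cap A^+$ is the kernel of a nonzero multiple of $\epsilon_\ell$. It is normal in $F$, and hence $F$ preserves $\{0,1\}$.

In case (ii) we have $F\cap A^+=K_0=A$. The indices $0$ and $1$ have different weights in the normal model, so $F$ fixes both. A small element of $F\setminus A$ thus transposes two other indices, and for these $\chi_j$ and $q_j$ are the same in both models. By Lemma~\ref{l:small}(b), $F$ is tame for the first model.

In case (i) the action on $Y_0/Y_1$ gives a homomorphism $\rho$ from $F$ to the dihedral group of order $2\ell$. Let $F_1\subset F$ consist of the elements which fix all the other indices. Since $A^+\not\subset F$, the group $\rho(F_1)$ contains no rotation of order $\ell$. A small element outside $F_1$ transposes two other indices $a,b$, and $q_a<1/4$. Lemma~\ref{l:small}(b) then forces $w_0=w_1=1/2$, so this element lies in $\ker\rho$. Small elements generate $F$, and therefore $\rho(F)=\rho(F_1)$.

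If $\ell=4$, then $\rho(F)$ is abelian. It preserves the two fixed points of $\rho(A)$, so $F$ is monomial in the first model. If $\ell=3$, then $|\rho(F)|\leq2$, so $F$ preserves a set of two roots of the cubic. Coordinates vanishing at these roots turn the cubic into $x^2y+xy^2$. The resulting model has group $K_0\subset F$, and $F$ is monomial in it.
\end{proof}

\begin{proposition}\label{p:two}
If $A'$ acts regularly on $Z$ and $A$ acts regularly on $Z'$, then $G\sim G'$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:tame} to the first model and then to the second. We may thus assume that $\langle A,A'\rangle$ is tame for both. Put $K=A\cap A'$. In the group ring of $K$, with rational powers of a variable $z$ adjoined and with $z$ itself set to zero, define
\[h=1+\sum[\gamma]\,z^{\age(v,\gamma)}.\]
The sum is over the $K$-orbits of twisted places with $\gamma\in K$ and age less than $1$. The element $h$ does not depend on a model.

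Put $x_j=[\chi_j]z^{q_j}$, and call $x_j$ \emph{even} if $\chi_j\in K$ and \emph{odd} otherwise. By Lemma~\ref{l:toric}, $h$ is the sum of the monomials $x^\mu$ such that $\chi^\mu\in K$ and $\mu$ has at least two zero entries. Such a monomial has multiplicity one unless its zero entries are exactly $a,b$. In that case the multiplicity is the index of $\langle K,\chi_k:k\neq a,b\rangle$ in $A$. The same description holds for the second model.

\emph{Step 1: the lists $(x_j)$ and $(x'_j)$ have $n-1$ even entries in common.} Let $m$ be the least degree of an odd entry of either list, or $\infty$ if there is none. We claim that one list has $n-1$ even entries of degree less than $2m$.

We may assume that $m=q'_j$ with $x'_j$ odd. The relation $\prod\chi'_k=1$ gives a second odd entry, so $m<1/2$ and $\chi'_j$ is small. Take $a,b$ as in the definition of tameness. Then $\sum_{k\neq a,b}q_k\leq2m$. This sum has at least three terms. So each is less than $2m$, and at most one of these $x_k$ is odd.

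The commutator $\chi_b\chi_a^{-1}$ of $\chi'_j$ and $\chi_a$ lies in $K$, because $A$ and $A'$ normalize each other. So does $\chi_a^2$, because $\chi_a$ is small. Hence $\prod_{k\neq a,b}\chi_k\in K$, and none of these $x_k$ is odd. This proves the claim.

In degrees below $2m$, a monomial with class in $K$ involves only even entries. Suppose that the even parts of the two lists first differ in a degree $\eta<2m$, and that they share at most $n-2$ entries of smaller degree. The monomials of degree $\eta$ in those entries have multiplicity one on both sides. Comparing the terms of $h$ of degree $\eta$ then shows that the even entries of degree $\eta$ agree, a contradiction. Step 1 follows.

\emph{Step 2: the remaining entries.} Renumber so that $x_k=x'_k$ is even for $k\geq2$. Then $A/K$ is generated by either of $\chi_0,\chi_1$, and one of them is small. So $\ell=[A:K]$ is $1$ or $2$, and so is $\ell'=[A':K]$. Put
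\[y=\prod_{k\geq2}x_k,\qquad s=x_0x_1=x_0'x_1',\qquad S=\prod_{k\geq2}\frac1{1-x_k},\qquad T=\frac{x_0^\ell}{1-x_0^\ell}+\frac{x_1^\ell}{1-x_1^\ell}.\]
Let $S_2$ be the sum of the monomials in $x_2,\ldots,x_n$ which omit at least two of these variables. Sorting monomials by how many of $x_0,x_1$ they involve gives
\[h=S+(\ell-1)yS+T(1-y)S+\frac{s(1+T)}{1-s}S_2.\]
The coefficient of $T$ is the unit $R=(1-y)S+sS_2/(1-s)$. Since $ys=0$, we have $yS=Ry/(1-y)$. Therefore $T+\ell y/(1-y)$ is the same for both models. Removing terms of lowest degree one at a time, we find that the multisets
\[\{x_0^\ell,\ x_1^\ell,\ y\ (\ell\text{ times})\}\quad\text{and}\quad\{(x_0')^{\ell'},\ (x_1')^{\ell'},\ y\ (\ell'\text{ times})\}\]
have the same nonzero members. A member is zero only if it is the square of an entry of degree $1/2$. If $q_j=1/2$, then $X_j^2$ occurs in $W$, so $\chi_j^2=1$.

If $\ell=\ell'$, we may assume that $q_0=q'_0$ and $\chi_0^\ell=(\chi_0')^\ell$. The identity of $K$ then extends to an isomorphism $A\to A'$ taking each $\chi_j$ to $\chi_j'$. So $G=G'$.

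Otherwise, say $\ell=2$ and $\ell'=1$. After renumbering we have $q_0=1/2$, $x'_0=y$ and $x_1'=x_1^2$. Thus $\chi_0'=\chi_0\chi_1^{-1}$ and $\chi_1'=\chi_1^2$. The nontrivial character of $A/K$ is $\epsilon_2\in G$, and (M$_2$) takes $G$ to $G'$.
\end{proof}

\subsection{The classification}
The next proposition is what allows us to assume favorability on one side only.

\begin{proposition}\label{p:one}
If the second model is favorable, then the first is related to a model whose group acts trivially on $\Cl(\KK)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:regular}, $A'$ is regular on $Z$ and fixes every crepant place exceptional over $Z$. By Proposition~\ref{p:monomial} we may assume that the first model is normal and that $A'$ is monomial in it.

By Lemma~\ref{l:small}(b), the permutations induced by $A'$ are generated by disjoint transpositions. Each such $(ab)$ appears in an even number of the $\chi'_j$, and these have $q'_j\geq\frac12-q_a$. A generator involving two transpositions has $q_j'=\frac12$. If two transpositions $(ab)$ and $(ce)$ appeared, then $q_a+q_c<\frac12$ would give $\sum q'_j>1$. So at most one appears.

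\emph{Step 1: if $\{a,b\}$ is bad for $G$, then $A'$ fixes $t=t_{ab}$.} Lemma~\ref{l:toric} provides $\ell_{ab}$ crepant places at which $t$ takes the different values with $t^{\ell_{ab}}=-1$. They are exceptional, because the toric divisors $\{Y_i=0\}$ of $Z$ correspond to the monomials of $W$, which involve at most two variables. So $A'$ fixes them. It therefore preserves $\{a,b\}$ and acts by maps $t\mapsto ct^{\pm1}$ fixing all these values.

Suppose that $t$ is not fixed. Then $\ell_{ab}=2$, and the elements transposing $a$ and $b$ act by $t\mapsto-1/t$. The summand $u_a+u_b$ is of Fermat or loop type. Its degree $e=1/q_a$ is even, because $\ell_{ab}=2$, so $e\geq4$.

Suppose that it is a loop. Then $e\geq6$ by normality. As $\{a,b\}$ is bad, some monomial $M$ in the other variables has the same degree and $G$-character as $X_aX_b$. Since $2/e<1-2/e$, it omits one of those variables. The invariant monomial $X_a^{e-2}M$ then defines an exceptional crepant place which is moved by the transposition. This is a contradiction.

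Suppose that it is of Fermat type. The generators transposing $a$ and $b$ have $q'_j\geq\frac12-\frac1e\geq\frac14$, so there are exactly two, say $\chi_0'$ and $\chi_1'$. The element $\kappa=\prod_{k\geq2}\chi'_k$ lies in $A$ and fixes $t$. Lemma~\ref{l:toric}, applied to the second model, gives a twisted place $(v,\kappa)$ of age $1-q'_0-q'_1\leq2/e$ such that $v$ is toric for the second model and is moved by $\chi'_0$.

In the first model $v$ lies above some $w_\mu$ with $\chi^\mu=\kappa$ and $q\cdot\mu\leq2/e$. As $\kappa$ fixes $t$, the sum $\mu_a+\mu_b$ is even. So either $\mu_a=\mu_b=0$, or $X^\mu$ is one of $X_aX_b$, $X_a^2$, $X_b^2$. If $\mu_a=\mu_b$, then $\chi'_0$ fixes $v$ by Lemma~\ref{l:toric}(b). Hence $v$ is the divisor $\{Y_a=0\}$ or $\{Y_b=0\}$, and is crepant. This contradicts the favorability of the second model.

\emph{Step 2: suppose that $A'$ fixes $(u_a/u_b)^\theta\in\KK$, where $0<\theta<1$. Then $q_a+\theta$ or $q_b-\theta$ is an integer.} Write $(u_a/u_b)^\theta=u^g$. The monomial $u_bu^g\in\CC[Y]$ is invariant under the preimage of $A'$ in $N$, so it lies in the Jacobian ideal by Proposition~\ref{p:rigid}. Taking $D$-eigenspaces, we can write it as a linear combination of terms $u^\nu Y_i\partial_iP$ with $\nu\equiv g\bmod\ZZ^{n+1}$. Here $u^\nu Y_i$ is a monomial different from $Y_i$ and of the same degree. It does not involve $Y_i$, so $\sum_je_{ij}\nu_j=-1$.

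If $q+g$ had no integer entry, we could define a linear functional on these Laurent monomials by $\lambda(u^\nu)=\prod_j\Gamma(q_j+\nu_j)$. By \eqref{e:weights},
\[\lambda(u^\nu Y_i\partial_iP)=\lambda(u^\nu)\sum_je_{ij}(q_j+\nu_j)=0,\]
whereas $\lambda(u_bu^g)\neq0$. This proves Step 2.

\emph{Step 3.} For a bad $\{a,b\}$, Step 2 applies to every $\theta\in\frac1{\ell_{ab}}\ZZ\cap(0,1)$. So either $\ell_{ab}=2$ and one of $q_a,q_b$ is $1/2$, or $\ell_{ab}=3$ and $q_a=q_b=1/3$. Two distinct bad sets would have to be $\{a,b\}$ and $\{a,c\}$ with $q_a=1/2$. Then $A'$ would fix $(u_b/u_c)^{1/2}$, contrary to Step 2.

If there is no bad set, we are done by Proposition~\ref{p:regular}. If there is one, then (M$_2$) or (M$_3$) applies to it. By Lemma~\ref{l:moves} the new group is the stabilizer of $t_{ab}$ in $A$. It fixes every crepant toric place, and Proposition~\ref{p:regular} applies again.
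\end{proof}

\begin{theorem}\label{t:main}
Let $(W,G)$ and $(W',G')$ be pairs with $n\geq 4$. If $G\sim G'$, then $[Z_{W^T}]$ and $[Z_{{W'}^T}]$ are birational. If at least one of the two pairs is favorable, the converse holds.
\end{theorem}

\begin{proof}
The first statement follows from Lemmas~\ref{l:field} and~\ref{l:moves}. Conversely, a birational map makes the two pairs into models of one field $\KK$. Suppose that the second is favorable. By Propositions~\ref{p:regular} and~\ref{p:one} we may assume that both $A$ and $A'$ act trivially on $\Cl(\KK)$. Each then acts regularly on both varieties, and Proposition~\ref{p:two} gives $G\sim G'$.
\end{proof}

\begin{corollary}\label{c:converse}
Let $n\geq4$, and assume one of the following.
\begin{enumerate}
\item[(a)] $Z_W$ and $Z_{W'}$ are nonsingular in codimension two.
\item[(b)] $(W,G)$ is favorable, no $q_a$ equals $1/2$, and no $a\neq b$ satisfy $2q_a+q_b=1$ or $q_a=q_b=1/4$.
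\end{enumerate}
Then the mirrors are birational if and only if, after a permutation of the variables, the two pairs have the same weights and the same group.
\end{corollary}

\begin{proof}
A group produced by (M$_2$) or (M$_3$) satisfies a relation $2g_a+g_b=0$, with $2q_a+q_b=1$. A group produced by (M$_4$) has $q_a=q_b=1/4$ and $\ell_{ab}>1$. So in case (b) no move starts or ends at $G$.

In case (a), note that $X_a=X_b=0$ cuts out a subset of codimension two in $Z_W$, and that $Z_W$ is singular along it if $\ell_{ab}>1$. This follows as in the proof of Lemma~\ref{l:cox}. So all $\ell_{ab}$ and $\ell'_{ab}$ equal $1$, and the theorem applies. No move starts at $G$. If a move takes $G^+$ to $G$, it is (M$_\ell$) with $\ell=2$ or $3$. We show that no other move starts or ends at $G^+$. Since $G^+$ contains $\epsilon_\ell$, it is not a permutation of $G'$, so this will finish the proof.

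The weights of $G^+$ have $q_0=1/2$ or $q_0=q_1=1/3$. They allow no other move to start at $G^+$, except possibly (M$_2$) on some $\{0,c\}$. That would give $\ell_{0c}>1$ for $G$. They also exclude (M$_4$) as a move ending at $G^+$. Finally, suppose that a relation $2g_a+g_b=0$ with $2q_a+q_b=1$ held on $G^+$. Then $b=0$ if $\ell=2$, and $\{a,b\}$ meets $\{0,1\}$ if $\ell=3$. In both cases the relation fails for $\epsilon_\ell$.
\end{proof}

\subsection{Unfavorable pairs}
The birational map below is modeled on mutations of Laurent polynomials \cite{ACGK}. One mutation turns a triangle into a square, and another turns the square back into a triangle in the other direction.

\begin{proposition}\label{p:exotic}
For $n\geq4$ let $W=X_0^8+X_1^8+X_2^4+X_3^4+\sum_{k=4}^nX_k^{4(n-3)}$, and let
\[G=\langle q,\epsilon_4\rangle,\qquad G'=\langle q,\epsilon_2,(\tfrac12,0,\tfrac12,0,\ldots,0)\rangle.\]
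The mirrors of $(W,G)$ and $(W,G')$ are birational, but $G\not\sim G'$.
\end{proposition}

\begin{proof}
Set $u_n=1$, and let $k$ be the field obtained from $\CC(\PP^{n-1})$ by adjoining $t=(-u_0/u_1)^{1/2}$. By Lemma~\ref{l:field} the two function fields are
\[k\big(u^q,\sqrt t\,\big)\qquad\text{and}\qquad k\big(u^q,\sqrt{u_0/u_2}\,\big).\]
Put
\[p_1=\frac{u_0(1+t)}t,\qquad p_2=\frac{u_2}{1+t},\qquad p_3=u_1(1+t),\qquad p_4=\frac{u_2t}{1+t}.\]
Since $t=-p_1/p_3$, these functions and $u_3,\ldots,u_{n-1}$ generate $k$. They satisfy
\[p_1p_2+p_3p_4=0,\qquad p_1+p_2+p_3+p_4+u_3+\cdots+u_n=0.\]
These equations define an irreducible variety of dimension $n-1$, so $k$ is its function field. Hence $k$ has an involution which exchanges $p_3$ and $p_4$ and fixes the other generators.

This involution fixes $u_0u_1u_2^2=-(p_1p_2)^2$, and therefore fixes $(u^q)^d$. It sends $t$ to $-p_1/p_4=-u_0(1+t)^2/(u_2t^2)$, which is $u_0/u_2$ times a square. So it extends to an isomorphism of the two function fields.

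All weights are at most $1/4$, so only (M$_4$) could start or end at $G$. That would require a nonzero element of $G$ supported on two coordinates of weight $1/4$. On $G$, however, every coordinate of weight $1/4$ equals $g_0+g_1$. So $G$ is equivalent only to its permutations. The group $G'$ is not one of them, because $g_2\neq g_3$ on $G'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGK} M.~Akhtar, T.~Coates, S.~Galkin and A.~Kasprzyk, \emph{Minkowski polynomials and mutations}, SIGMA 8 (2012), 094.

\bibitem{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen and A.~Laface, \emph{Cox Rings}, Cambridge University Press, 2015.

\bibitem{BH} P.~Berglund and T.~H\"ubsch, \emph{A generalized construction of mirror manifolds}, Nuclear Phys. B 393 (1993), 377--391.

\bibitem{Bo} L.~Borisov, \emph{Berglund--H\"ubsch mirror symmetry via vertex algebras}, Comm. Math. Phys. 320 (2013), 73--99.

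\bibitem{CR} A.~Chiodo and Y.~Ruan, \emph{LG/CY correspondence: the state space isomorphism}, Adv. Math. 227 (2011), 2157--2188.

\bibitem{Cl} P.~Clarke, \emph{A proof of the birationality of certain BHK-mirrors}, arXiv:1312.2922.

\bibitem{Do} I.~Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

\bibitem{DFK} C.~Doran, D.~Favero and T.~Kelly, \emph{Equivalences of families of stacky toric Calabi--Yau hypersurfaces}, Proc. Amer. Math. Soc. 146 (2018), 4633--4647.

\bibitem{FK} D.~Favero and T.~Kelly, \emph{Derived categories of BHK mirrors}, Adv. Math. 352 (2019), 943--980.

\bibitem{Gr} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{IR} Y.~Ito and M.~Reid, \emph{The McKay correspondence for finite subgroups of $SL(3,\CC)$}, in Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 221--240.

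\bibitem{Ke} T.~Kelly, \emph{Berglund--H\"ubsch--Krawitz mirrors via Shioda maps}, Adv. Theor. Math. Phys. 17 (2013), 1425--1449.

\bibitem{Kr} M.~Krawitz, \emph{FJRW rings and Landau--Ginzburg mirror symmetry}, arXiv:0906.0796.

\bibitem{KS} M.~Kreuzer and H.~Skarke, \emph{On the classification of quasihomogeneous functions}, Comm. Math. Phys. 150 (1992), 137--147.

\bibitem{OY} K.~Oguiso and X.~Yu, \emph{Automorphism groups of smooth quintic threefolds}, Asian J. Math. 23 (2019), 201--256.

\bibitem{Sh} M.~Shoemaker, \emph{Birationality of Berglund--H\"ubsch--Krawitz mirrors}, Comm. Math. Phys. 331 (2014), 417--429.

\bibitem{St} J.~Steenbrink, \emph{Intersection form for quasi-homogeneous singularities}, Compositio Math. 34 (1977), 211--223.

\bibitem{Ya} T.~Yasuda, \emph{Twisted jets, motivic measures and orbifold cohomology}, Compos. Math. 140 (2004), 396--422.

\end{thebibliography}

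\end{document}
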